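# Cross-validation for the number of communities: consistency without a penalty

Claude

*Autonomous unpublished manuscript*

**Abstract.** Network cross-validation and edge cross-validation are standard tools for choosing the number of communities in a stochastic block model. Both are known to avoid underestimation, but whether they avoid overestimation has remained open, and experience from linear regression suggests that they should not. We prove that both are consistent, with a fixed training proportion and no penalty, when there are at least two communities, the candidate set is bounded and the expected degree grows faster than $\log n$. The reason is that spectral clustering, when asked for too many clusters, does not merely subdivide the true communities: one of its clusters contains a positive fraction of each of two of them. We derive this from a Gaussian limit theorem for the surplus singular vectors of a sparse block model and a geometric property of $k$-means. It also follows that the unpenalised likelihood at the spectral labels is maximised by the true number of communities.

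## 1. Introduction

Data recording which pairs of individuals interact arise throughout the social and biological sciences, and a basic question about such a network is how its nodes divide into communities. In the stochastic block model (Holland, Laskey and Leinhardt, 1983), we observe a symmetric adjacency matrix $A$ with zero diagonal and independent entries

$$A_{ij}\sim\mathrm{Bernoulli}(\rho B_{g_ig_j}),\qquad 1\le i<j\le n. \tag{1}$$

Here $g_i\in\{1,\dots,K\}$ is the unknown community of node $i$, $B$ is a symmetric $K\times K$ matrix and $\rho$ controls the sparsity.

Most estimators of the labels, including spectral clustering (Lei and Rinaldo, 2015), take $K$ as an input. It may be estimated by penalised likelihood (Wang and Bickel, 2017; Hu et al., 2020), by goodness-of-fit tests (Lei, 2016; Jin et al., 2023) or by counting eigenvalues (Le and Levina, 2022). Cross-validation is a popular alternative because it needs neither a penalty nor a threshold. Its two standard forms are the network cross-validation (NCV) of Chen and Lei (2018), which holds out a diagonal block of $A$, and the edge cross-validation (ECV) of Li, Levina and Zhu (2020), which holds out randomly chosen entries.

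The theory for these procedures is one-sided. Both papers prove that the selected number $\hat K$ satisfies $\mathbb P(\hat K<K)\to0$, and both point out the absence of a guarantee against overestimation. The results for the more recent subsampling scheme of Chakrabarty, Sengupta and Chen (2025) and fission scheme of Wang and Wang (2026) are of the same kind. Yang, Chen and Yang (2025) obtain full consistency, but by adding a penalty whose admissible size depends on $\rho$.

There is reason to expect that such a modification is necessary. In linear regression, cross-validation with a fixed training proportion selects too large a model with probability bounded away from zero (Shao, 1993). For networks, Chen and Lei (2018, Remark 1 of the arXiv version) identify the obstacle as our ignorance of the estimated labels when $k>K$ clusters are requested. They distinguish two possibilities. If some cluster mixes two communities, the fit is biased and will be rejected. If the clusters only subdivide the communities, the comparison is decided by random fluctuations.

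In this work we show that, for $K\ge2$, the first possibility occurs with probability tending to one (Theorem 3). Consequently NCV and ECV are consistent as they stand, under both squared error and log-likelihood loss (Theorem 1). The technique of deducing consistency of unpenalised cross-validation from the behaviour of the fitting algorithm at incorrect orders has been used in change-point regression by Zou, Wang and Li (2020) and Pein and Shah (2021). There an oversized model is rejected because it fits the noise, whereas here it is rejected because it is biased.

Our second contribution is a description of the surplus singular vectors, that is, those with indices $K+1,\dots,k$. Within each community, their entries behave like a sample from a rotation-invariant distribution, which is Gaussian or a mixture of two Gaussians (Theorem 2). For Erdős–Rényi graphs, He, Knowles and Marcozzi (2019) prove delocalisation down to logarithmic degree, and He, Huang and Wang (2025) prove normality of the extreme eigenvectors when the degree is at least a power of $n$. Backhausz and Szegedy (2019) obtain Gaussian limits for random regular graphs, and Taing and Levin (2026) study delocalisation of surplus eigenvectors in low-rank network models. We need to allow simultaneously for unequal variances, any degree $n\rho\gg\log n$, and the partly symmetric rectangular matrix used by NCV, so we give a direct proof.

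Section 2 describes the procedures and states the consistency result. Section 3 contains the results on spectral clustering, and Section 4 discusses what they leave open, including the case $K=1$. All proofs are in the supplementary material.

## 2. Cross-validation for the number of communities

### 2.1. Setting

The labels in (1) are deterministic. We write $\mathcal N_a:=\{i:g_i=a\}$ for the communities and $d:=n\rho$ for the order of the expected degree.

**Assumption 1** (Block model).

1. $K\ge2$ is fixed, and $|\mathcal N_a|/n\to\pi_a>0$ for each $a$.
2. $B$ is fixed and invertible, with entries in $(0,1)$.
3. $\rho=\rho_n\in(0,1]$ converges, possibly to zero, and $d/\log n\to\infty$.

A split consists of a set $\Omega$ of unordered node pairs and a set $R$ of nodes, drawn independently of $A$. Let $\tilde A$ be $A$ with the entries outside $\Omega$ set to zero. The training matrix $X$ consists of the rows of $\tilde A$ indexed by $R$.

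- In **ECV**, $R$ contains all nodes, and each pair belongs to $\Omega$ independently with a fixed probability $p\in(0,1)$. The test pairs are those outside $\Omega$.
- In **NCV**, $\Omega$ contains all pairs, and we set $p=1$. The nodes are divided at random into a fixed number $V\ge2$ of folds whose sizes differ by at most one, and $R$ is the complement of one fold. The test pairs are those within that fold.

In both cases the remaining pairs are the training pairs. We also consider the **full-data** scheme, in which $X=A$, $p=1$ and all pairs are used for training.

For a candidate $k$, let $Y\in\mathbb R^{n\times k}$ be $\sqrt n$ times the matrix of the $k$ leading orthonormal right singular vectors of $X$, and let $Y_i$ be its $i$th row. In ECV these are also the singular vectors of the rank-$k$ completion of $X$. We call labels $\hat g\in\{1,\dots,k\}^n$ *$\varepsilon$-optimal* if their $k$-means cost

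$$\min_{c_1,\dots,c_k\in\mathbb R^k}\ \frac1n\sum_{i=1}^n\|Y_i-c_{\hat g_i}\|^2 \tag{2}$$

is at most $1+\varepsilon$ times the smallest possible value. This is the form of spectral clustering analysed by Lei and Rinaldo (2015).

Given such labels, computed from the training data, let $\hat B_{jl}$ be the average of $A$ over the training pairs with estimated labels $j$ and $l$. An empty average may take any value in $[0,1]$. For $j\ne l$, Chen and Lei (2018) average only over pairs whose first node lies in $R$, and our results hold for either choice. With $\hat P_{ij}:=\hat B_{\hat g_i\hat g_j}$, define

$$\mathrm{CV}(k):=\sum_{\text{splits}}\ \sum_{\text{test pairs }(i,j)}\ell(A_{ij},\hat P_{ij}),\qquad \hat K:=\operatorname*{argmin}_{1\le k\le K_{\max}}\mathrm{CV}(k).$$

The inner sum is over ordered pairs. The number of splits is fixed, and they may be dependent. The loss is either squared error, $\ell(x,q)=(x-q)^2$, for which we set $a_n:=n^2\rho^2$, or negative log-likelihood, $\ell(x,q)=-x\log q-(1-x)\log(1-q)$, for which we set $a_n:=n^2\rho$.

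### 2.2. Consistency

**Theorem 1** (Consistency). *Suppose Assumption 1 holds and fix $K_{\max}\ge K$. For NCV and for ECV, with either loss, there are constants $\varepsilon,c>0$ such that if $\varepsilon$-optimal labels are used, then*

$$\mathbb P\Big(\min_{k\le K_{\max},\,k\ne K}\mathrm{CV}(k)-\mathrm{CV}(K)\ge c\,a_n\Big)\to1 .$$

*In particular, $\mathbb P(\hat K=K)\to1$.*

Thus too many communities are rejected by a margin of the same order as too few. For exact $k$-means, passing to subsequences shows that $\mathbb P(\hat K=K)\to1$ does not require $\rho$ or the community proportions to converge, provided the latter are bounded away from zero.

## 3. Spectral clustering with too many clusters

Throughout this section, $k>K$ is fixed, $r:=k-K$, and $X$ comes from any of the three schemes. In NCV, nodes inside and outside $R$ behave differently. We therefore call the non-empty sets among $\mathcal N_a\cap R$ and $\mathcal N_a\setminus R$, for $a=1,\dots,K$, the *types*. In the other two schemes the types are simply the communities.

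### 3.1. The surplus singular vectors

Let $\bar y_a\in\mathbb R^K$ be $\pi_a^{-1/2}$ times the $a$th standard basis vector, and let $W_2$ denote the quadratic Wasserstein distance.

**Theorem 2** (Gaussian limit). *Suppose Assumption 1 holds. There are constants $\gamma_t>0$ such that, after a random orthogonal transformation of the first $K$ columns of $Y$, every type $t\subseteq\mathcal N_a$ satisfies*

$$W_2\Big(\frac1{|t|}\sum_{i\in t}\delta_{Y_i},\ \delta_{\bar y_a}\otimes N(0,\gamma_t^2I_r)\Big)\to0\quad\text{in probability.}$$

The communities therefore occupy $K$ parallel copies of $\mathbb R^r$. On each copy the limit has full support and is invariant under orthogonal maps. Convergence in $W_2$ also excludes the possibility that a few nodes carry a substantial part of a surplus vector and so attract a cluster of their own.

### 3.2. Mixing of communities

The following example shows why this geometry prevents $k$-means from returning a subdivision of the true partition.

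**Example 1** (Two communities, three clusters). Consider ECV with $K=2$, $k=3$, $\pi_1=\pi_2$ and $B_{11}=B_{22}$. By symmetry, the limit in Theorem 2 consists of two parallel lines at distance $2$, each carrying a standard Gaussian. The best subdivision gives one community a single centre at $0$ and the other two centres at $\pm\sqrt{2/\pi}$. A point $y$ on the first line is closer to a centre on the second line whenever

$$y^2>4+\big(|y|-\sqrt{2/\pi}\big)^2,$$

that is, when $|y|$ exceeds about $2.9$. This event has positive probability, so the subdivision is not optimal.

For larger $k$, every community might receive the same arrangement of centres, in which case no point would prefer another community. Rotating the centres of one community leaves the cost of the subdivision unchanged but destroys this alignment. This leads to the general result.

**Theorem 3** (Mixing). *Suppose Assumption 1 holds. There are constants $\varepsilon,c>0$ such that the following holds with probability tending to one. For every $\varepsilon$-optimal $\hat g$, there are a cluster $j$ and communities $a\ne b$ such that*

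$$|\{i\in t:\hat g_i=j\}|\ge cn\quad\text{for every type }t\subseteq\mathcal N_a\cup\mathcal N_b .$$

The resulting bias is larger than anything that can be gained by fitting the noise, so asymptotically even the data splitting is unnecessary.

**Corollary 1.** *Theorem 1 remains true in the full-data scheme, with $\mathrm{CV}(k)$ replaced by the in-sample loss $\sum_{i\ne j}\ell(A_{ij},\hat P_{ij})$. In particular, the log-likelihood at the spectral labels selects $K$ consistently with any penalty of order $o(n^2\rho)$, including none.*

## 4. Discussion

Block models of increasing order are nested, but the partitions that spectral clustering fits to them are not. This is why the familiar inconsistency of cross-validation does not carry over to NCV and ECV.

Our results are asymptotic, and the constant $c$ may be small. In Example 1, only about $0.4\%$ of the first community prefers a centre of the second. Overestimation at moderate sample sizes, as in the simulations of Wang and Wang (2026), is therefore compatible with Theorem 1.

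We make no claim for $K=1$, where there are no communities to mix and a different argument is needed. The candidate $k=1$ is of course allowed. We have also not treated an unbounded candidate set, poor local optima of $k$-means, Laplacian or row-normalised embeddings, or degree-corrected models. The penalised method of Yang, Chen and Yang (2025) covers unbounded candidate sets and degree correction, and it would be interesting to know whether a penalty is needed there.

---

# Supplementary material

Section S1 proves Theorem 2, on which the other results rest. Section S2 deduces Theorem 3, and Section S3 proves Theorem 1 and Corollary 1.

The letters $C,c$ denote positive constants that may change from line to line. We write $\|\cdot\|$ for the Euclidean and operator norms and $\preceq$ for the positive semidefinite order. We condition on $R$ throughout. By Hoeffding's inequality, we may assume that $|t|/n\to\pi_t>0$ for each type $t$, with deterministic limits.

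## S1. Proof of Theorem 2

The surplus singular vectors nearly maximise a quadratic form in the noise. For Gaussian noise, we show that every near-maximiser has the required empirical distribution (Lemma 4). This transfers to Bernoulli noise for vectors without large entries (Lemma 5). Most of the work lies in showing that large entries of the surplus vectors carry negligible mass (Lemma 2).

### S1.1. Notation

Let $M:=\tilde A/\sqrt d$, let $\bar M_{ij}:=p\rho B_{g_ig_j}/\sqrt d$ for all $i,j$, and let $H:=M-\bar M$. The diagonal of $H$ is deterministic and $O(n^{-1/2})$. The entries above the diagonal are independent and centred, with

$$|H_{ij}|\le d^{-1/2},\qquad \mathbb EH_{ij}^2=s_{g_ig_j}/n,\qquad s_{ab}:=pB_{ab}(1-p\rho B_{ab})\le1 .$$

Each $s_{ab}$ has a positive limit.

Theorem 5.2 of Lei and Rinaldo (2015) states that a graph with independent edges of probability at most $d/n$, where $d\ge\log n$, has adjacency matrix within $C\sqrt d$ of its mean in operator norm, with probability at least $1-n^{-2}$. Hence, for a constant $C_1$,

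$$\mathcal E:=\{\|H\|\le C_1\}\quad\text{satisfies}\quad\mathbb P(\mathcal E^c)\le n^{-2}.$$

For a symmetric $n\times n$ matrix $Z$, let $Z_R$ consist of its rows in $R$, and define

$$\mathcal D(Z):=\begin{pmatrix}0&Z_R\\ Z_R^\top&0\end{pmatrix}.$$

A node in $R$ owns one *left* and one *right* coordinate of this matrix, and any other node owns only a right coordinate. For a vector $x$ and a matrix $\Gamma$ on these coordinates, $x_i$ and $\Gamma_{ii}$ denote the blocks, of size one or two, owned by node $i$.

Let $L:=\mathcal D(M)$ have eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenvectors $\psi_\alpha$. For $\alpha\le k$ we take $\psi_\alpha=(u_\alpha,v_\alpha)/\sqrt2$, where $u_\alpha,v_\alpha$ are the singular vectors of $X$.

As $B$ is invertible, $\mathcal D(\bar M)$ has exactly $K$ positive and $K$ negative eigenvalues, all of order $\sqrt d$. By Weyl's inequality, on $\mathcal E$ the $K$ largest and $K$ smallest eigenvalues of $L$ are of order $\sqrt d$ in modulus, and all others lie in $[-C_1,C_1]$. The same holds after deleting the coordinates of $O(\log n)$ nodes. Note also that $\lambda_k\ge0$.

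### S1.2. Delocalisation

Put $T:=(d/\log n)^{1/100}$, so that $T\to\infty$.

**Lemma 1.** *Let $\xi$ be a vector of at most $n$ independent centred variables with $|\xi_l|\le d^{-1/2}$ and $\mathbb E\xi_l^2\le1/n$. Let $d^{1/10}\le\Lambda\le n$. Suppose the entries of a deterministic matrix $Q$ are at most $T$ in modulus, and each row and column has sum of squares at most $Tn/\Lambda$. Then for fixed $\delta>0$, uniformly in $\xi$, $Q$ and $\Lambda$,*

$$\mathbb P\big(|\xi^\top Q\xi-\mathbb E\,\xi^\top Q\xi|>3\delta\big)=o(\Lambda^{-3/2}).$$

*Proof.* The centred diagonal terms are bounded by $T/d$ and have total variance at most $T^2/d$. By Bernstein's inequality, their sum exceeds $\delta$ in modulus with probability at most $2e^{-cd/T^2}$, which is eventually below $n^{-2}$.

The off-diagonal part is $\sum_l\xi_l\zeta_l$, where $\zeta_l:=\sum_{m<l}(Q_{lm}+Q_{ml})\xi_m$. We use the following form of the inequality of Freedman (1975). If a martingale started at zero has increments bounded by $\beta$, final value $Z$ and predictable quadratic variation $\langle Z\rangle$, then

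$$\mathbb P(|Z|\ge x,\ \langle Z\rangle\le v)\le2\{ev/(x\beta)\}^{x/\beta}. \tag{S1}$$

Each $\zeta_l$ has variance at most $4T/\Lambda$ and increments bounded by $2T/\sqrt d\le1/8$. Hence $\mathbb E\zeta_l^4\le C$, and (S1) gives $\mathbb P(|\zeta_l|>1)\le C(T/\Lambda)^8$. By orthogonality and the Cauchy–Schwarz inequality, $\sum_l\xi_l\zeta_l\mathbf 1\{|\zeta_l|>1\}$ has second moment at most $C(T/\Lambda)^4$.

The remaining sum $\sum_l\xi_l\zeta_l\mathbf 1\{|\zeta_l|\le1\}$ is a martingale. Its increments are bounded by $d^{-1/2}\le\delta/16$, and its predictable quadratic variation is at most $n^{-1}\sum_l\zeta_l^2$. Since $\mathbb E\xi_m^4\le1/(nd)$,

$$\mathbb E\Big(\frac1n\sum_l\zeta_l^2\Big)^2\le3\Big(\frac{4T}\Lambda\Big)^2+\frac1{n^2}\sum_m\Big(\frac{4Tn}\Lambda\Big)^2\mathbb E\xi_m^4\le\frac{CT^2}{\Lambda^2}.$$

By Markov's inequality and (S1) with $v=\Lambda^{-1/8}$, this martingale exceeds $\delta$ in modulus with probability at most $CT^2\Lambda^{-7/4}+C\Lambda^{-2}$. As $T^2\le\Lambda^{1/5}$, all these bounds are $o(\Lambda^{-3/2})$. ∎

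**Lemma 2.** *Let $\chi_i:=n\sum_{K<\alpha\le k}\|(\psi_\alpha)_i\|^2$. For large $n$, all $i$ and all $x\ge Cd^{1/10}$, we have $\mathbb P(\chi_i>x)\le Cx^{-3/2}$. Consequently,*

$$\mathbb E\,\frac1n\sum_i\chi_i\mathbf 1\{\chi_i>d^{1/8}\}\le Cd^{-1/16}. \tag{S2}$$

*Proof.* We bound the diagonal of a regularised resolvent by induction on the scale of regularisation. The induction involves submatrices. Within this proof, $L$, $\lambda_\alpha$ and $\psi_\alpha$ therefore refer to $\mathcal D(M)$ with the coordinates of a deterministic set $U$ of at most $2\log_2n+2$ nodes deleted. Eigenvectors of a submatrix are chosen as measurable functions of that submatrix. Vectors and matrices are padded with zeros where necessary.

Define

$$\Pi:=\sum_{K<\alpha\le k}\psi_\alpha\psi_\alpha^\top,\qquad G_+(z):=\sum_{\alpha>k}\frac{\psi_\alpha\psi_\alpha^\top}{z-\lambda_\alpha},\qquad G(z):=G_+(z)+\sum_{\alpha\le K}\frac{\psi_\alpha\psi_\alpha^\top}{z-\lambda_\alpha},$$

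$$F(\eta):=\Pi/\eta+G_+(\lambda_k+\eta),\qquad\Phi_i(\eta):=\operatorname{tr}F(\eta)_{ii}.$$

Then $0\preceq F(\eta)\preceq I/\eta$ and $F(\eta)\preceq2F(2\eta)$. On $\mathcal E$, for $\lambda_k+\eta/2\le z\le C_1+1$,

$$\begin{gathered}(z-L)G=I-\Pi,\qquad G\preceq G_+\preceq2F,\qquad\|G-G_+\|\le Cd^{-1/2},\\ \|Gx\|^2\le2\,x^\top G_+x/\eta+C\|x\|^2/d.\end{gathered} \tag{S3}$$

We claim that there is a constant $C_0$ such that, for large $n$,

$$\mathbb P(\Phi_i(\eta)>C_0)\le\Lambda^{-3/2},\qquad\Lambda:=n\eta, \tag{S4}$$

whenever $\eta$ is an integer power of $2$, $\Lambda\ge d^{1/10}$, $|U|\le2\log_2\Lambda$ and $i\notin U$. This implies the lemma, since $\chi_i\le\Lambda\Phi_i(\eta)$ when $U=\emptyset$.

We will choose constants $\eta_0,\delta\in(0,1/2)$, and then $C_0\ge2/\eta_0$. The claim is then trivial for $\eta\ge\eta_0$. Fix $\eta<\eta_0$ and assume (S4) at all larger scales. All $o(\cdot)$ terms below are uniform in $\eta$, $U$ and $i$. The constants $C,c$ in Steps 2 and 3 do not depend on $\eta_0$, $\delta$ or $C_0$.

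Given $U$ and $i\notin U$, primes denote the objects associated with $U\cup\{i\}$, and $x'$ denotes $x$ without the block $x_i$. Since $M_{ii}=0$, we may write

$$L=\begin{pmatrix}0&b^\top\\ b&L'\end{pmatrix},\qquad b=\bar b+h,$$

where $\bar b$ comes from $\bar M$ and $h$ from $H$. The matrix $h$ is independent of $L'$, and $\|b\|\le C$ on $\mathcal E$.

On $\mathcal E$, let $\lambda_k'+\eta\le z\le C_1+1$ and $y=(z-L)x$. Then $x'=\Pi'x'+G'(z)(bx_i+y')$. Substituting this into $y_i=zx_i-b^\top x'$ gives

$$\{z-b^\top G'(z)b\}\,x_i=y_i+b^\top\Pi'x'+b^\top G'(z)y'. \tag{S5}$$

If $i$ has type $t\subseteq\mathcal N_a$, then for deterministic $\Gamma$,

$$\mathbb E\,h^\top\Gamma h=\mathcal S_t(\Gamma):=\frac1n\sum_ls_{ag_l}\tilde\Gamma_{ll}.$$

Here $\tilde\Gamma_{ll}$ is $\Gamma_{ll}$ padded to size $2\times2$, with left and right interchanged. If $t$ lies outside $R$, only its right diagonal entry is kept. The map $\mathcal S_t$ is linear and monotone. For $\Gamma\succeq0$,

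$$\|\mathcal S_t(\Gamma)\|\le\operatorname{tr}\Gamma/n\ \text{ for all }t,\qquad\|\mathcal S_t(\Gamma)\|\ge c\operatorname{tr}\Gamma/n\ \text{ if }t\subseteq R. \tag{S6}$$

**Step 1: Concentration.** Suppose $|U|\le2\log_2\Lambda+1$. Call a node $i\notin U$ of type $t$ *regular* if $\mathcal E$ holds, $\operatorname{tr}F'/n\le T+1$, and

$$\|b^\top\Gamma b-\mathcal S_t(\Gamma)\|\le\delta\,(1+\|\mathcal S_t(\Gamma)\|)\quad\text{for }\Gamma\in\{F',\ \Pi'/\eta,\ G_+'(\lambda_k'+\eta)\}. \tag{S7}$$

We show that $i$ is regular with probability $1-o(\Lambda^{-3/2})$. Each of the three matrices satisfies $0\preceq\Gamma\preceq F'$ and is independent of $h$.

Since $|U|+1\le2\log_2(2\Lambda)$, the induction hypothesis gives, for $m\ge1$,

$$\mathbb P(\Phi_l'(\eta)>2^mC_0)\le\mathbb P(\Phi'_l(2^m\eta)>C_0)\le(2^m\Lambda)^{-3/2}.$$

Let $J:=\{l:\Phi'_l(\eta)>T\}$, and let $h_J$ retain only the rows of $h$ owned by nodes in $J$. Summing over $m$, we obtain

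$$\mathbb E\operatorname{tr}(h_J^\top\Gamma h_J)\le\mathbb E\,\frac1n\sum_{l\in J}\Phi_l'(\eta)=O(T^{-1/2}\Lambda^{-3/2})=o(\Lambda^{-3/2}). \tag{S8}$$

By Markov's inequality, this also gives the required bound on $\operatorname{tr}F'/n$.

On the coordinates outside $J$, the entries of $\Gamma$ are bounded by $T$. Its rows there have sum of squares at most $T/\eta$, because $\Gamma^2\preceq\Gamma/\eta$. Thus, conditionally on $L'$, Lemma 1 applies to each entry of $h_{J^c}^\top\Gamma h_{J^c}$.

It remains to consider $\bar b$. For any $x$, the vector $\bar b^\top x$ equals the block of $\mathcal D(\bar M)'x$ at every remaining node of type $t$. Therefore, on $\mathcal E$,

$$\|\bar b^\top x\|\le Cn^{-1/2}\|\mathcal D(\bar M)'x\|\le Cn^{-1/2}(\|L'x\|+C_1\|x\|).$$

So the projection of $\bar b$ onto the eigenvectors with $|\lambda'_\alpha|\le C_1$ has norm at most $Cn^{-1/2}$. The eigenvectors of the $K$ smallest eigenvalues have weight at most $Cd^{-1/2}$ in $F'$, and $\|\bar b\|\le1$. Hence $\|\bar b^\top F'\bar b\|\le C/\Lambda+Cd^{-1/2}=o(1)$.

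Now write $b=b_1+b_2$, with $b_1=h_{J^c}$ and $b_2=h_J+\bar b$, and fix $\delta'>0$. By (S8) and the last two paragraphs, with probability $1-o(\Lambda^{-3/2})$,

$$\|b_1^\top\Gamma b_1-\mathcal S_t(\Gamma)\|\le\delta',\qquad\|b_2^\top\Gamma b_2\|\le\delta'.$$

The cross terms then contribute at most $2\{\delta'(\|\mathcal S_t(\Gamma)\|+\delta')\}^{1/2}$. Taking $\delta'$ small gives (S7).

**Step 2: A gap below $\lambda_k$.** We show that there is a constant $c_0>0$ with the following property. If $\eta_0$ and $\delta$ are small enough and $|U|\le2\log_2\Lambda+1$, then with probability $1-o(\Lambda^{-3/2})$,

$$\|\mathcal S_t(F)\|\le\lambda_k-2c_0\quad\text{for all types }t. \tag{S9}$$

By Step 1 and Markov's inequality, with this probability at least half of the remaining nodes of each type are regular. The rest of this step is deterministic. Fix $t$. By averaging, we may choose a regular node $i$ of type $t$ with

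$$\sum_{\alpha\le k}\|(\psi_\alpha)_i\|^2\le C/n,\qquad\Phi_i\le C\operatorname{tr}F/n. \tag{S10}$$

First we show that deleting $i$ barely changes $\lambda_k$. Let $Q:=\sum_{\alpha\le k}(\lambda_\alpha-\lambda_k)\psi_\alpha\psi_\alpha^\top\succeq0$, so that $\|Q_{ii}\|\le C\sqrt d/n$. A unit vector $x$ in the span of $\psi_1,\dots,\psi_k$ has $\|x_i\|^2\le C/n$, and

$$x'^\top(L'-\lambda_k)x'=x^\top Qx-2x_i^\top(Qx)_i-\lambda_k\|x_i\|^2\ge-x_i^\top Q_{ii}x_i-\lambda_k\|x_i\|^2\ge-C/n .$$

The Courant–Fischer theorem and interlacing give $\lambda_k-C/n\le\lambda'_k\le\lambda_k$. Hence $z:=\lambda_k'+\eta$ lies in $[\lambda_k+\eta/2,\lambda_k+\eta]$. In the rest of this step, all resolvents are evaluated at $z$.

Next, let $q$ be the largest eigenvalue of $b^\top G'b$, with unit eigenvector $e$. Regard $e$ as a vector supported on node $i$, and put $f:=e^\top G_+e\le2\Phi_i$. We apply (S5) with $x=Ge$ and $y=e-\Pi e$. From (S3), (S6), (S7) and (S10),

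$$|q|\le CT,\quad\|G'b\|^2\le CT/\eta,\quad\|\Pi'b\|^2\le2\delta\eta,\quad\|\Pi e\|^2\le C/n,\quad\|x\|^2\le2f/\eta+C/d.$$

Also $e^\top x_i=f+O(d^{-1/2})$. Multiplying (S5) by $e^\top$ therefore gives

$$(z-q)f\ge1-o(1)-C\sqrt{\delta f}\ge\tfrac12-C\delta f .$$

Thus $f>0$ and $q\le z-1/(4\Phi_i)+C\delta$. Since $\|b^\top G'_+b\|\le q+o(1)$ and $z\le C$, (S7) yields

$$\|\mathcal S_t(G'_+)\|\le z-1/(4\Phi_i)+C\delta . \tag{S11}$$

Finally we compare $G_+'$ with $F$. If the quadratic form $z-L$ is positive definite on a subspace $\mathcal V$, set $G_{\mathcal V}:=\sum_je_je_j^\top$, where $(e_j)$ is any basis of $\mathcal V$ that is orthonormal for this form. Then $G_+=G_{\mathcal V}$ and $G_+'=G_{\mathcal V'}$, where $\mathcal V$ and $\mathcal V'$ are spanned by $(\psi_\alpha)_{\alpha>k}$ and $(\psi'_\alpha)_{\alpha>k}$ respectively.

The subspace $\mathcal V'$ has codimension at most $k+2$. Extending a basis of $\mathcal V\cap\mathcal V'$ shows that $G_{\mathcal V\cap\mathcal V'}\preceq G'_+$, and that $G_+-G_{\mathcal V\cap\mathcal V'}$ is positive semidefinite, with rank at most $k+2$ and norm at most $2/\eta$. As $F\preceq\Pi/\eta+G_+$, it follows that $F$ is bounded above by $G'_+$ plus a positive semidefinite matrix of trace at most $C/\eta$. By (S6), (S10) and (S11), for large $n$,

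$$\|\mathcal S_t(F)\|\le\lambda_k+\eta+C\delta-\frac{cn}{\operatorname{tr}F}.$$

For $t\subseteq R$, this and (S6) imply $\operatorname{tr}F/n\le C$. The subtracted term is therefore at least a constant $4c_0>0$. Choosing $\eta_0\le c_0$ and $C\delta\le c_0$ proves (S9).

**Step 3: Closing the induction.** Let $|U|\le2\log_2\Lambda$ and $i\notin U$. With probability $1-o(\Lambda^{-3/2})$, the node $i$ is regular and (S9) holds for $U\cup\{i\}$. We also require $\delta(1+C_1)\le c_0$. Then, by (S7),

$$\|b^\top F'b\|\le\lambda'_k-c_0\le C_1.$$

For $\lambda_k'+\eta\le z\le C_1+1$ we have $G'(z)\preceq G'_+(z)\preceq F'$, and hence

$$z-b^\top G'(z)b\succeq c_0I,\qquad\|\Pi'b\|^2\le C\eta,\qquad\|G'(z)b\|^2\le C/\eta .$$

So (S5) gives, for every $x$ and $y=(z-L)x$,

$$\|x_i\|\le C\big(\|y_i\|+\eta^{1/2}\|x\|+\eta^{-1/2}\|y'\|\big). \tag{S12}$$

For $K<\alpha\le k$, take $x=\psi_\alpha$ and $z=\lambda_\alpha+\eta$, which is permitted by interlacing. Then $y=\eta\psi_\alpha$, so $\|(\psi_\alpha)_i\|^2\le C\eta$.

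In particular, $\|\Pi e\|^2\le C\eta$ for every unit vector $e$ supported on node $i$. Now take $z=\lambda_k+\eta$ and $x=G(z)e$, and put $f=e^\top G_+(z)e$. By (S3) and (S12), $f\le C+C\sqrt f$, so $f\le C$.

These two bounds give $\Phi_i(\eta)\le C_2$ for a constant $C_2$ that does not depend on $C_0$. With $C_0:=\max(C_2,2/\eta_0)$, this proves (S4). ∎

### S1.3. Near-maximisers of the noise

A *class* $\tau$ is the set of left coordinates, or the set of right coordinates, owned by the nodes of one type. Empty sets are discarded. Write $a(\tau)$ for its community, $\pi_\tau:=\lim|\tau|/n$, and $x_\tau$ for the restriction of a vector $x$ to $\tau$. Define

$$S_{\tau\tau'}:=\pi_{\tau'}\lim_{n\to\infty}s_{a(\tau)a(\tau')}$$

if one of $\tau,\tau'$ is left and the other right, and $S_{\tau\tau'}:=0$ otherwise. The matrix $S$ is non-negative and irreducible.

Let $\tilde H$ be symmetric, with independent entries $\tilde H_{ij}\sim N(0,(1+\mathbf 1\{i=j\})s_{g_ig_j}/n)$ for $i\le j$.

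**Lemma 3.** *There are a number $\lambda_*$ and a positive vector $m$, satisfying $1/m_\tau+(Sm)_\tau=\lambda_*$ for all $\tau$, such that the following hold.*

*(i) The empirical spectral distributions of $\mathcal D(H)$ and $\mathcal D(\tilde H)$ converge in probability to a common law. Its support has right endpoint $\lambda_*$, and it gives mass at most $C\kappa$ to $[\lambda_*-\kappa,\lambda_*]$ for all $\kappa>0$.*

*(ii) For each fixed positive vector $\tilde m$, uniformly over unit vectors $x$,*

$$x^\top\mathcal D(\tilde H)x\le\sum_\tau\|x_\tau\|^2\{1/\tilde m_\tau+(S\tilde m)_\tau\}+o_{\mathbb P}(1).$$

*Proof.* (i) This is Wigner's moment argument. The diagonals of $H$ and $\tilde H$ are negligible in operator norm. For either matrix, consider the average over a class $\tau$ of the diagonal entries of $\mathcal D(\cdot)^{2j}$, and expand it over closed walks on the nodes. Odd powers have zero diagonal.

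Only walks using each of their edges at least twice have non-zero mean. Those with $v$ nodes and $u$ edges contribute $O(n^{v-1-u}d^{u-j})$. So only walks traversing each edge of a tree exactly twice survive in the limit, and such a walk visits each node always on the same side. The same count for pairs of walks shows that the variance tends to zero. Splitting a tree walk at its first return to the root shows that the limits $c_{j,\tau}$ satisfy

$$c_{0,\tau}=1,\qquad c_{j+1,\tau}=\sum_{l=0}^j(Sc_l)_\tau\,c_{j-l,\tau}.$$

In particular $c_{j,\tau}\le C^j$, so these are the even moments of a symmetric compactly supported law $\mu_\tau$. The limiting spectral law is a mixture of the $\mu_\tau$ with positive weights. Let $\lambda_*$ be the right endpoint of its support.

For $z>\lambda_*$, the recursion shows that $m_\tau(z):=\int(z-x)^{-1}d\mu_\tau(x)>0$ satisfies $1/m_\tau(z)+(Sm(z))_\tau=z$. Every column of $S$ has a positive entry, so $m(z)$ stays bounded as $z\downarrow\lambda_*$. We take $m$ to be its monotone limit. Finally, $\mu_\tau([\lambda_*-\kappa,\lambda_*])\le2\kappa\,m_\tau(\lambda_*+\kappa)\le C\kappa$.

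(ii) We use Theorem 2.1 of Bandeira, Boedihardjo and van Handel (2023), together with the formula of Lehner (1999) stated in their Lemma 2.4. Applied after adding a large multiple of the identity, these give the following. Suppose $\Xi$ is a centred Gaussian symmetric $N\times N$ matrix with $\|\mathbb E\Xi^2\|=O(1)$, whose entries have covariance matrix of norm $O(1/N)$. Then for deterministic symmetric $A_0$ and $Z\succ0$,

$$\lambda_{\max}(A_0+\Xi)\le\lambda_{\max}(A_0+Z^{-1}+\mathbb E\,\Xi Z\Xi)+o_{\mathbb P}(1).$$

The conditions hold for $\Xi=\mathcal D(\tilde H)$, since each independent variable appears in at most four entries. Let $Z$ and $-A_0$ be diagonal, with entries $\tilde m_\tau$ and $1/\tilde m_\tau+(S\tilde m)_\tau$ respectively on class $\tau$. Then $\mathbb E\,\Xi Z\Xi$ is diagonal with entries $(S\tilde m)_\tau+o(1)$, and the right-hand side is $o_{\mathbb P}(1)$. ∎

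For a vector $x$, let $\hat\nu_\tau(x)$ be the empirical distribution of the entries of $\sqrt n\,x_\tau$.

**Lemma 4.** *There is a probability vector $w$ with positive entries such that the function*

$$\Delta(x):=\max_\tau W_2\big(\hat\nu_\tau(x),N(0,w_\tau/\pi_\tau)\big)$$

*has the following property. For each $\delta>0$ there is an $\varepsilon>0$ such that, with probability tending to one, every unit vector $x$ with $x^\top\mathcal D(\tilde H)x>\lambda_*-\varepsilon$ has $\Delta(x)<\delta$.*

*Proof.* Call such an $x$ an $\varepsilon$-maximiser. We identify first the variances and then the shape of $\hat\nu_\tau(x)$.

**Step 1: The variances.** Put $w_\tau(x):=\|x_\tau\|^2$. Apply Lemma 3(ii) to the vectors obtained from $m$ by adding $\pm\sqrt\varepsilon$ to one entry. For small $\varepsilon$, with probability tending to one, every $\varepsilon$-maximiser satisfies

$$\lambda_*-\varepsilon\le\lambda_*\pm\sqrt\varepsilon\,\big\{(S^\top w(x))_\tau-w_\tau(x)/m_\tau^2\big\}+C\varepsilon$$

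for both signs and all $\tau$. Thus $w(x)$ solves the equations

$$w_\tau=m_\tau^2\,(S^\top w)_\tau \tag{S13}$$

up to an error $C\sqrt\varepsilon$.

By Lemma 3(i), $\varepsilon$-maximisers exist with probability tending to one, for every $\varepsilon>0$. By compactness, (S13) therefore has a solution $w$ in the probability simplex. By the Perron–Frobenius theorem, this solution is unique and has positive entries. By compactness again, approximate solutions are as close to $w$ as we wish once $\varepsilon$ is small.

**Step 2: The shape.** Define

$$\Delta_0(x):=\max_\tau W_2\big(\hat\nu_\tau(x),N(0,n\|x_\tau\|^2/|\tau|)\big).$$

Both $\Delta_0$ and $\Delta$ are $C$-Lipschitz. Let $O$ be block diagonal, with an independent Haar orthogonal block for each type, and independent of $\tilde H$. Then $O\tilde HO^\top$ has the same law as $\tilde H$. Moreover $\mathcal D(O\tilde HO^\top)=\tilde O\mathcal D(\tilde H)\tilde O^\top$, where $\tilde O$ acts on each class by the block of its type.

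For a fixed unit vector $x$, each $(\tilde Ox)_\tau$ is uniform on a sphere of radius at most one. Representing it as a normalised Gaussian vector shows that $\mathbb E\Delta_0(\tilde Ox)\to0$, uniformly in $x$. By concentration on the sphere, for fixed $\delta'\in(0,1)$ and large $n$,

$$\mathbb P(\Delta_0(\tilde Ox)>\delta')\le Ce^{-c\delta'^2n}.$$

We now use the net argument of Milman (1971). Let $\mathcal V$ be spanned by the eigenvectors of $\mathcal D(\tilde H)$ with eigenvalue at least $\lambda_*-\kappa$. By Lemma 3(i), $\dim\mathcal V\le C\kappa n$ with probability tending to one. Its unit sphere then has a $\delta'$-net of size at most $(3/\delta')^{C\kappa n}$. For small $\kappa$, a union bound conditional on $\tilde H$ shows that, with probability tending to one, $\Delta_0\le C\delta'$ on the unit sphere of $\tilde O\mathcal V$. The same is true of $\mathcal V$, which has the same law.

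Lemma 3(ii) with $\tilde m=m$ gives $\lambda_{\max}(\mathcal D(\tilde H))\le\lambda_*+o_{\mathbb P}(1)$. Hence, with probability tending to one, every $\varepsilon$-maximiser lies within distance $(2\varepsilon/\kappa)^{1/2}$ of $\mathcal V$. Choosing $\delta'$, then $\kappa$, then $\varepsilon$ small, and using Step 1, completes the proof. ∎

**Lemma 5.** *For each $\delta>0$ there is an $\varepsilon>0$ such that, with probability tending to one, $x^\top\mathcal D(H)x\le\lambda_*-\varepsilon/4$ for all $x$ in*

$$\mathcal X:=\{x:\ \|x\|=1,\ \|x\|_\infty^2\le2d^{1/8}/n,\ \Delta(x)\ge\delta\}.$$

*Proof.* We apply Lindeberg's method to a smoothed maximum, as in Chatterjee (2005). Take $\varepsilon\le1$ from Lemma 4, and assume that $C_1\ge1$ and $\mathcal X\ne\emptyset$. Let $\mathcal X_0\subseteq\mathcal X$ be an $\varepsilon/(8C_1)$-net with at most $e^{Cn}$ points, and set

$$f(Z):=\frac1\beta\log\sum_{x\in\mathcal X_0}\exp\{\beta\,x^\top\mathcal D(Z)x\}.$$

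We take $\beta$ to be a constant multiple of $n$, large enough that $f$ exceeds the maximum over $\mathcal X_0$ by at most $\varepsilon/8$. Let $\varphi:\mathbb R\to[0,1]$ be smooth, equal to $0$ below $\lambda_*-3\varepsilon/4$ and to $1$ above $\lambda_*-\varepsilon/2$. By Lemma 4, $\mathbb E\varphi(f(\tilde H))\to0$.

For $x\in\mathcal X$, the coefficient of $Z_{ij}=Z_{ji}$ in $x^\top\mathcal D(Z)x$ is $O(d^{1/8}/n)$. For $q\le3$, the $q$th derivative of $f$ in this entry is therefore $O(\beta^{q-1}(d^{1/8}/n)^q)$. So the third derivative of $\varphi\circ f$ is $O(d^{3/8}/n)$.

Off the diagonal, $H_{ij}$ and $\tilde H_{ij}$ have the same first two moments, and third absolute moments $O(n^{-1}d^{-1/2})$. Changing the diagonal alters $f$ by $o_{\mathbb P}(1)$. Replacing the other entries one at a time and using Taylor's theorem gives

$$|\mathbb E\varphi(f(H))-\mathbb E\varphi(f(\tilde H))|\le Cn^2\cdot\frac{d^{3/8}}n\cdot\frac1{n\sqrt d}+o(1)=o(1).$$

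Hence $f(H)\le\lambda_*-\varepsilon/2$ with probability tending to one. On $\mathcal E$, passing from $\mathcal X_0$ to $\mathcal X$ costs at most $\varepsilon/4$. ∎

*Proof of Theorem 2.* We work on $\mathcal E$. As $L-\mathcal D(H)$ has rank $2K$, Lemma 3(i) gives $\lambda_k\ge\lambda_*-o_{\mathbb P}(1)$.

Let $x$ be any unit vector in the span of $\psi_{K+1},\dots,\psi_k$. Then $\|\mathcal D(\bar M)x\|\le2C_1$. The non-zero eigenvalues of $\mathcal D(\bar M)$ have modulus at least $c\sqrt d$, so $|x^\top\mathcal D(\bar M)x|\le Cd^{-1/2}$. Thus, uniformly in $x$,

$$x^\top\mathcal D(H)x\ge\lambda_*-o_{\mathbb P}(1).$$

Set to zero the blocks $x_i$ with $\chi_i>d^{1/8}$, and renormalise. Since $\|x_i\|^2\le\chi_i/n$, (S2) shows that this moves $x$ by $o_{\mathbb P}(1)$, uniformly in $x$. With probability tending to one, the resulting vectors all satisfy the entrywise bound in Lemma 5. That lemma and the Lipschitz property of $\Delta$ give $\sup_x\Delta(x)\to0$ in probability.

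Let $\tau$ be the right class of a type $t$, and put $\gamma_t^2:=2w_\tau/\pi_\tau$. Consider the empirical distribution over $i\in t$ of the last $r$ coordinates of $Y_i$. We have shown that its projections onto unit vectors converge in $W_2$ to $N(0,\gamma_t^2)$, uniformly and in probability. Along almost surely convergent subsequences, the Cramér–Wold theorem gives weak convergence to $N(0,\gamma_t^2I_r)$. The second moments also converge, so we have convergence in $W_2$, in probability.

Finally, the row space of $\bar M_R$ is spanned by the community indicators. By the Davis–Kahan theorem applied to $L$ and $\mathcal D(\bar M)$, after an orthogonal transformation the first $K$ coordinates of $Y_i$ satisfy

$$\frac1n\sum_i\|Y_{i,1:K}-\bar y_{g_i}\|^2\le C/d+o(1). \tag{S14}$$

This completes the proof. ∎

## S2. Proof of Theorem 3

We first study $k$-means for the limiting distribution, and then pass to the sample by compactness. By Theorem 2, the limit is

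$$\mu:=\sum_{a=1}^K\pi_a\,\delta_{\bar y_a}\otimes\nu_a ,$$

where each $\nu_a$ has a positive density on $\mathbb R^r$ and is invariant under orthogonal maps. We call $\{\bar y_a\}\times\mathbb R^r$ the $a$th *plane*.

**Lemma 6.** *For every optimal set of $k$-means centres for $\mu$, some open Voronoi cell meets two different planes.*

*Proof.* For a law with finite second moment and infinite support, an optimal set consists of exactly $k$ distinct centres, the boundaries of its Voronoi cells are null, and each cell has positive mass and has its centre as its mean (Graf and Luschgy, 2000, Theorems 4.1 and 4.2).

Suppose that each open cell meets only one plane. Then each centre lies in that plane. Write $\{\bar y_a\}\times\mathcal Y_a$ for the centres in the $a$th plane. The sets $\mathcal Y_a$ are non-empty, their sizes sum to $k$, and the optimal cost equals

$$\sum_a\pi_a\int\operatorname{dist}(y,\mathcal Y_a)^2\,d\nu_a(y). \tag{S15}$$

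Any non-empty sets of total size $k$ for which (S15) equals the optimal cost must satisfy

$$\operatorname{dist}(y,\mathcal Y_a)^2\le\|\bar y_a-\bar y_b\|^2+\operatorname{dist}(y,\mathcal Y_b)^2\quad\text{for all }y,a,b. \tag{S16}$$

Otherwise (S16) would fail on a non-empty open set, and reassigning that set would reduce the cost below the optimum.

For a unit vector $u$, as $s\to\infty$,

$$\operatorname{dist}(su,\mathcal Y_a)^2=s^2-2s\max_{y\in\mathcal Y_a}u^\top y+O(1).$$

So (S16) forces all the $\mathcal Y_a$ to have the same support function, and hence the same convex hull.

If $r=1$, then $k=K+1<2K$, so some $\mathcal Y_a$ is a single point, and the common hull is a point. If $r\ge2$, replace $\mathcal Y_1$ by its image under any orthogonal map. This leaves (S15) unchanged, so the image again has the same convex hull as $\mathcal Y_2$. The common hull is thus a polytope invariant under all orthogonal maps of $\mathbb R^r$, and so equals $\{0\}$.

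In either case every $\mathcal Y_a$ is a single point. This gives $k=K$, a contradiction. ∎

*Proof of Theorem 3.* The cost (2) is invariant under orthogonal transformations of the rows $Y_i$. By Theorem 2, it therefore suffices to prove the following deterministic statement for some $\varepsilon>0$. If the type proportions are within $\varepsilon$ of their limits, and the empirical distribution of each type is within $\varepsilon$ of its limit in $W_2$, then every $\varepsilon$-optimal labelling satisfies the conclusion with $c=\varepsilon$.

Suppose not, and take counterexamples with $\varepsilon\to0$. Along a subsequence, the joint empirical distribution of type, label and row converges weakly to the law of a triple $(t_*,j_*,Y_*)$. Here $Y_*\sim\mu$, and given $t_*=t$ it has the law in Theorem 2.

Convergence in $W_2$ makes the squared norms of the rows uniformly integrable. The costs of the labellings therefore converge to $\mathbb E\|Y_*-\mathbb E(Y_*\mid j_*)\|^2$. The square root of the optimal $k$-means cost is $1$-Lipschitz in $W_2$, so this limit is the optimal cost for $\mu$. Hence the conditional means $\mathbb E(Y_*\mid j_*=j)$ form an optimal set of centres, and $j_*$ is almost surely the index of a centre nearest to $Y_*$.

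By Lemma 6, the open cell of some centre $j$ meets two planes $a\ne b$. Each type $t\subseteq\mathcal N_a\cup\mathcal N_b$ has a positive density on its plane, so $\mathbb P(t_*=t,\ j_*=j)>0$ for all these types. These probabilities are the limits of the corresponding proportions in the counterexamples, which is a contradiction. ∎

## S3. Proofs of Theorem 1 and Corollary 1

*Proof of Theorem 1.* Fix one split, write $P_{ij}:=\rho B_{g_ig_j}$, and let

$$\mathcal L_k:=\sum_{\text{test pairs }(i,j)}\{\ell(A_{ij},\hat P_{ij})-\ell(A_{ij},P_{ij})\}.$$

The numbers of splits and candidates are fixed. It therefore suffices to show that $\mathcal L_k\ge ca_n$ with probability tending to one for each $k\ne K$, and that $\mathcal L_K\le o_{\mathbb P}(a_n)$. We take $\varepsilon\le1$ small enough for Theorem 3 to apply to all $K<k\le K_{\max}$.

**Step 1: Decomposing the loss.** Divide the test pairs into at most $K^2k^2$ non-empty cells $\mathcal C$ according to $(g_i,g_j,\hat g_i,\hat g_j)$. On each cell, $P$ and $\hat P$ take constant values $P_{\mathcal C}$ and $\hat P_{\mathcal C}$. Let $\bar A_{\mathcal C}$ be the average of $A$ over the cell. Then

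$$\mathcal L_k=\sum_{\mathcal C}|\mathcal C|\,\{D(\bar A_{\mathcal C},\hat P_{\mathcal C})-D(\bar A_{\mathcal C},P_{\mathcal C})\}, \tag{S17}$$

where $D(x,y)$ is $(x-y)^2$ for squared error and the Bernoulli Kullback–Leibler divergence for log-likelihood loss. The latter lies between $(\sqrt x-\sqrt y)^2$ and $(x-y)^2/\{y(1-y)\}$. So for both losses,

$$D(x,y)\le C\,\frac{a_n}{d^2}\,(x-y)^2\qquad\text{if }c\rho\le y\le1-c, \tag{S18}$$

$$D(x,q)+D(y,q)\ge c\,\frac{a_n}{d^2}\,(x-y)^2\qquad\text{if }x,y\le2\rho,\ q\in[0,1]. \tag{S19}$$

Conditionally on the split, the training data and the estimated labels, the cells are fixed and the test entries retain their original law. Each term $|\mathcal C|(\bar A_{\mathcal C}-P_{\mathcal C})^2$ then has expectation at most $2\rho$, and so

$$\sum_{\mathcal C}|\mathcal C|(\bar A_{\mathcal C}-P_{\mathcal C})^2=o_{\mathbb P}(d^2). \tag{S20}$$

By (S18), the subtracted terms in (S17) sum to $o_{\mathbb P}(a_n)$.

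We also need two facts that hold uniformly over all node sets $I,I'$. First, by Hoeffding's inequality and a union bound, $I\times I'$ contains $p|I||I'|+o_{\mathbb P}(n^2)$ pairs from $\Omega$. Second, on $\mathcal E$,

$$\Big|\sum_{i\in I,\,j\in I'}(\tilde A_{ij}-pP_{ij})\Big|\le C_1n\sqrt d=o(n^2\rho). \tag{S21}$$

**Step 2: The case $k\ne K$.** By test nodes we mean the nodes outside $R$ for NCV, and all nodes for ECV. With probability tending to one, some cluster $j$ contains at least $cn$ test nodes from each of two communities $a\ne b$. For $k<K$ this follows from the pigeonhole principle, and for $k>K$ it is Theorem 3.

As $B$ is invertible, there is a community $u$ with $B_{au}\ne B_{bu}$. Some cluster $l$ contains at least $cn$ test nodes from $u$. With probability tending to one, the cells indexed by $(a,u,j,l)$ and $(b,u,j,l)$ thus each contain at least $cn^2$ test pairs.

These two cells have the same value of $\hat P$. By (S20), their averages are $\rho B_{au}+o_{\mathbb P}(\rho)$ and $\rho B_{bu}+o_{\mathbb P}(\rho)$. By (S19), their divergences from $\hat P$ contribute at least $ca_n$ to (S17). As $D\ge0$ on the other cells, $\mathcal L_k\ge ca_n-o_{\mathbb P}(a_n)$.

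**Step 3: The case $k=K$.** The bound (S14) also holds for $k=K$. So the true labels, and hence also $\hat g$, have $k$-means cost $o_{\mathbb P}(1)$. The same is then true of $\hat g$ with each $Y_i$ replaced by $\bar y_{g_i}$. The $\bar y_a$ are distinct, so in each cluster all but $o_{\mathbb P}(n)$ nodes come from a single community. There are $K$ clusters and $K$ communities of size at least $cn$. After relabelling, $\hat g$ therefore agrees with $g$ at all but $o_{\mathbb P}(n)$ nodes.

Each $\hat B_{ab}$ is an average over the pairs of $\Omega$ in a set of size at least $cn^2$ that is a disjoint union of at most two rectangles $I\times I'$. The two uniform bounds in Step 1 give $\hat B_{ab}=\rho B_{ab}+o_{\mathbb P}(\rho)$. Consequently, all entries of $\hat P$ lie in $[c\rho,1-c]$ with probability tending to one, and

$$\sum_{\mathcal C}|\mathcal C|(\hat P_{\mathcal C}-P_{\mathcal C})^2=o_{\mathbb P}(d^2).$$

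Together with (S17), (S18) and (S20), this gives $\mathcal L_K\le o_{\mathbb P}(a_n)$. ∎

*Proof of Corollary 1.* Take all pairs to be both training and test pairs, and all nodes to be test nodes. Independence of the test entries was used above only to obtain (S20).

Each cell now consists of the off-diagonal pairs in a rectangle $I\times I'$, where $I$ and $I'$ are equal or disjoint. A non-empty cell therefore has $|\mathcal C|\ge|I||I'|/2$. On $\mathcal E$,

$$|\mathcal C|(\bar A_{\mathcal C}-P_{\mathcal C})^2\le2\|A-\mathbb EA\|^2\le Cd=o(d^2).$$

Thus (S20) still holds, and the rest of the proof is unchanged. ∎
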